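\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Detecting the speed of homesick random walks with KMS states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\RW}{\mathrm{RW}}
\newcommand{\Zo}{Z_{\mathrm{odd}}}
\newcommand{\Ze}{Z_{\mathrm{ev}}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Lt}{\mathfrak{L}}

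\begin{document}

\maketitle

\begin{abstract}
We use KMS states to study random walks on Cayley graphs that are biased towards the identity. A question going back to Lyons, Pemantle and Peres asks whether the speed of such a walk exists and is positive whenever the bias lies strictly between $1$ and the growth rate. We answer both parts in the negative. The starting point is that a walk which fails to escape linearly produces a KMS state on the Stone-\v{C}ech boundary at a subcritical inverse temperature. For lamplighter groups generated by perfect difference sets, we find an interval of such temperatures, in the interior of which the walk escapes at most logarithmically. For the product of the modular group with a free group, we find a walk whose speed almost surely does not exist. For acylindrically hyperbolic groups, we prove linear escape in the whole range, for every finite generating set.
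\end{abstract}

\tableofcontents

\parskip=6pt
\parindent=0pt

\section{Introduction}
\label{sec:intro}

Let $\Gamma$ be an infinite group with a finite symmetric generating set $S\not\ni e$, word length $\ell$ and balls $B_n$. For $\lambda>0$, the \emph{homesick random walk} $\RW_\lambda$ is the nearest neighbour walk $(X_n)$ on the Cayley graph, started at $e$, for which an edge leading closer to $e$ is $\lambda$ times as likely as any other edge. Lyons \cite{Lyons} proved that it is transient for $\lambda<\gr$ and recurrent for $\lambda>\gr$, where $\gr:=\lim_n|B_n|^{1/n}$ is the growth rate.

Transience leaves open how quickly the walk escapes. On the lamplighter group $(\Z/2)\wr\Z$, simple random walk has zero speed. Lyons, Pemantle and Peres \cite{LPP} discovered that on this group the speed $\lim_n\ell(X_n)/n$ of $\RW_\lambda$ nevertheless exists and is positive for all $1<\lambda<\gr$. Their work led to the following problem, see \cite{LPP} and \cite[Section 3.4]{LP}.

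\begin{question}
On an arbitrary Cayley graph, and for $1<\lambda<\gr$, must the speed of $\RW_\lambda$ exist and be positive?
\end{question}

We settle this question using an idea of Goffeng, Rennie and Usachev \cite{GRU}. Let $\D$ be multiplication by $\ell$ on $\ell^2(\Gamma)$. They show that if the heat trace $\Tr(\e^{-t\D})$ diverges as $t$ decreases to its critical value $\beta=\log\gr$, then the Gibbs states of $\D$ accumulate at KMS states living at infinity. They also run their construction backwards, so that the absence of such states becomes an obstruction.

The walk $\RW_\lambda$ is reversible for weights comparable to those of $\e^{-t\D}$, where $t=\log\lambda$. The question therefore concerns $0<t<\beta$, where the heat trace is infinite. We show that the limit procedure still works in this range if the Gibbs states are localized to regions that the walk is slow to leave.

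{\em The guiding observation is that a homesick walk can only be slow if there is a KMS state at its own inverse temperature.}

This tells us both how to prove linear escape and what to build into a counterexample.

\subsection{Main results}

Write $\Sigma(\Gamma,S)\subseteq\R$ for the set of inverse temperatures at which the flow $\mathrm{Ad}\,\e^{is\D}$ on $\ell^\infty(\Gamma)\rtimes_r\Gamma$ has a KMS state. Definition \ref{def:kms} on page \pageref{def:kms} describes this set without operator algebras. It always contains $[\beta,\infty)$. We say that $\RW_\lambda$ \emph{escapes linearly} if there is a constant $c>0$ such that $\liminf_n\ell(X_n)/n\geq c$ almost surely. We begin with the general criterion and then turn to specific groups.

\begin{mainthm}
\label{main:criterion}
If $\log\lambda\notin\Sigma(\Gamma,S)$, then $\RW_\lambda$ has spectral radius less than $1$ and escapes linearly.
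\end{mainthm}

A quantitative version is proved as Theorem \ref{thm:criterion} (see page \pageref{thm:criterion}). The next two theorems answer the question of Lyons, Pemantle and Peres. The first shows that positivity can fail for an interval of biases.

\begin{mainthm}
\label{main:lamp}
Let $k\geq3$ be such that $k-1$ is a prime power, and set $\lambda_k:=(k-1)^2/k$. The lamplighter group $\Gamma_k:=(\Z/(k^2-k+1))\wr\Z$ has a symmetric generating set $S_k$ with $2k$ elements for which $k<\gr<k+1$ and
$$\Sigma(\Gamma_k,S_k)=[0,\log\lambda_k]\cup[\beta,\infty).$$
On this Cayley graph the following hold.
\begin{enumerate}
\item If $1<\lambda<\lambda_k$, then $\ell(X_n)=O(\log n)$ almost surely. In particular, $\RW_\lambda$ is transient with zero speed.
\item If $0<\lambda<1$ or $\lambda_k<\lambda<\gr$, then $\RW_\lambda$ escapes linearly.
\end{enumerate}
\end{mainthm}

This combines Proposition \ref{prop:growth} with Theorems \ref{thm:lampkms} and \ref{thm:log} (see pages \pageref{thm:lampkms} and \pageref{thm:log}).

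\begin{rmk}
The smallest case is $(\Z/7)\wr\Z$ with three generators and their inverses. Here $\gr\approx3.355$, and the speed vanishes for $1<\lambda<4/3$. In general $\lambda_k>\gr-3$, so the speed can vanish on an arbitrarily large proportion of $(1,\gr)$.
\end{rmk}

Existence fails too, and it does so in a finitely presented linear group.

\begin{mainthm}
\label{main:nospeed}
The group $\mathrm{PSL}_2(\Z)\times F_2$ has a finite symmetric generating set with $\gr=3$ for which $\RW_2$ almost surely satisfies
$$\liminf_{n\to\infty}\frac{\ell(X_n)}{n}=\frac{3}{41}<\frac{2}{27}=\limsup_{n\to\infty}\frac{\ell(X_n)}{n}.$$
\end{mainthm}

The proof occupies Subsection \ref{sub:nospeed} (starting on page \pageref{sub:nospeed}). In the other direction, linear escape holds for a large class of groups, whatever the generators.

\begin{mainthm}
\label{main:acyl}
Let $\Gamma$ be acylindrically hyperbolic and let $S$ be any finite symmetric generating set. Then $\Sigma(\Gamma,S)\cap(-\beta,\beta)=\emptyset$. Consequently, $\RW_\lambda$ has spectral radius less than $1$ and escapes linearly whenever $\gr^{-1}<\lambda<\gr$.
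\end{mainthm}

See Theorem \ref{thm:acyl} on page \pageref{thm:acyl}. The class includes non-elementary hyperbolic groups, $\mathrm{Out}(F_n)$ for $n\geq2$, and mapping class groups of closed orientable surfaces of positive genus \cite{Osin}.

\begin{rmk}
We do not determine the speed at $\lambda=\lambda_k$ in Theorem \ref{main:lamp}, and Theorem \ref{main:acyl} does not assert that the limit exists. We also do not know whether the speed can vanish on all of $(1,\gr)$ when $\gr>1$.
\end{rmk}

\subsection{Connection to earlier work}

After \cite{LPP}, Revelle \cite{Revelle} treated other lamplighter groups and graphs. Shi, Sidoravicius, Song, Wang and Xiang \cite{SSSWX} studied the spectral radius of $\RW_\lambda$ and treated free products of complete graphs. Transient biased walks with zero speed are familiar on graphs that are not transitive, such as Galton-Watson trees with leaves \cite{LPP2}. We know of no earlier Cayley graph on which either part of the question fails, and of no earlier proof of Theorem \ref{main:acyl} even for hyperbolic groups.

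The passage from Gibbs states of a length function to KMS states on the Stone-\v{C}ech boundary is taken from \cite[Theorem 1 and Subsection 5.3]{GRU}. It extends the construction of Patterson \cite{Patterson} and Sullivan \cite{Sullivan}. KMS states for such flows on uniform Roe algebras are studied systematically in \cite{BE}. At $t=0$, Theorem \ref{main:criterion} is one direction of Kesten's amenability criterion \cite{Kesten}, and our proof is the corresponding argument with Gibbs weights.

Two further techniques are borrowed. The proof of Theorem \ref{main:acyl} is a form of Sullivan's shadow argument, using three loxodromic elements as in Yang's extension lemma \cite{Yang}. The proof of Theorem \ref{main:lamp} reads local times backwards from a hitting time, a method of Ray-Knight type developed for discrete walks in \cite{KKS,Toth}.

\subsection{Structure of the paper}

Section \ref{sec:prelim} sets up the walks and introduces the three families of examples. Section \ref{sec:kms} builds KMS states from slow walks and proves Theorem \ref{main:criterion}. In Section \ref{sec:examples} we determine at which temperatures the examples have KMS states. Section \ref{sec:walks} analyses the two counterexamples probabilistically.

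\subsection{Notations}

\begin{tabular}{ll}
$\ell$, $B_n$ & word length and ball of radius $n$\\
$\gr$, $\beta$ & growth rate and its logarithm\\
$\lambda$, $t$ & bias and inverse temperature, related by $t=\log\lambda$\\
$\D$ & multiplication by $\ell$ on $\ell^2(\Gamma)$\\
$X_n$, $Y_u$ & the walk in discrete and in continuous time\\
$q(x,y)$, $\Delta$, $J_u$ & jump rates, generator and number of jumps of $Y$\\
$\rho$ & spectral radius of $\RW_\lambda$\\
$\Lt_g$ & transfer operator from Definition \ref{def:kms}\\
$\phi_\xi$ & Gibbs state localized by $\xi$, see \eqref{eq:gibbs}\\
$\Zo$, $\Ze$ & heat traces of a single lamp, see \eqref{eq:Z}
\end{tabular}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Homesick walks and their Dirichlet forms}

The Cayley graph has an edge between $x$ and $xs$ for each $s\in S$. We set
$$q(x,xs):=\begin{cases}\lambda,&\ell(xs)<\ell(x),\\ 1,&\text{otherwise},\end{cases}
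\qquad q(x):=\sum_{s\in S}q(x,xs).$$
Then $\RW_\lambda$ has transition probabilities $P(x,xs)=q(x,xs)/q(x)$. The function $q(x)$ is bounded above and away from zero.

The quantity $\e^{-t\ell(x)}q(x,y)=\lambda^{-\min(\ell(x),\ell(y))}$ is symmetric in neighbouring points $x$ and $y$. Hence $P$ is a self-adjoint contraction on $\ell^2(\Gamma,\pi)$, where $\pi(x):=q(x)\e^{-t\ell(x)}$. Its norm $\rho$ is the spectral radius of the walk, and its Dirichlet form is
$$\mathcal{E}(\xi):=\langle(1-P)\xi,\xi\rangle_\pi=\frac12\sum_{x,s}\e^{-t\ell(x)}q(x,xs)\big(\xi(x)-\xi(xs)\big)^2.$$
Since $P$ has non-negative entries,
\begin{equation}
\label{eq:rayleigh}
1-\rho=\inf\big\{\mathcal{E}(\xi)/\langle\xi,\xi\rangle_\pi:\ 0\neq\xi:\Gamma\to\R\text{ finitely supported}\big\}.
\end{equation}

Let $(Y_u)_{u\geq0}$ be the continuous time chain with rates $q$ and generator $\Delta$, started at $e$. If $J_u$ counts its jumps up to time $u$, we may take $Y_u=X_{J_u}$. For every $F:\Gamma\to\R$ with bounded increments along edges, the processes
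\begin{equation}
\label{eq:mart}
F(Y_u)-F(e)-\int_0^u\Delta F(Y_v)\,\mathrm{d}v\qquad\text{and}\qquad J_u-\int_0^uq(Y_v)\,\mathrm{d}v
\end{equation}
are martingales with variance $O(u)$. By Doob's inequality along dyadic times, both are $o(u)$ almost surely.

\subsection{Examples}

\subsubsection{Acylindrically hyperbolic groups}
\label{sub:acyldef}

In a metric space write $(y\cdot z)_o:=\frac12(d(o,y)+d(o,z)-d(y,z))$. A geodesic space is $\delta$-hyperbolic if
\begin{equation}
\label{eq:hyp}
(x\cdot z)_o\geq\min\{(x\cdot y)_o,(y\cdot z)_o\}-\delta\qquad\text{for all }o,x,y,z.
\end{equation}
An isometric action is \emph{acylindrical} if for every $\epsilon>0$ there are $R$ and $M$ with the following property: whenever $d(y,y')\geq R$, at most $M$ group elements move both $y$ and $y'$ by at most $\epsilon$. A group is \emph{acylindrically hyperbolic} if it is not virtually cyclic and acts acylindrically, with unbounded orbits, on a hyperbolic space. By \cite[Theorem 1.1]{Osin}, it then contains infinitely many loxodromic elements with pairwise disjoint sets of fixed points on the boundary.

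\subsubsection{Lamplighter groups generated by difference sets}
\label{sub:lampdef}

Let $k\geq3$ with $k-1$ a prime power, and let $A:=\Z/(k^2-k+1)$. By Singer's theorem \cite{Singer} there is a subset $T\subseteq A$ with $k$ elements such that every non-zero element of $A$ equals $\tau-\tau'$ for exactly one pair $\tau,\tau'\in T$. For $k=3$ one can take $T=\{1,2,4\}$.

The group $\Gamma_k=A\wr\Z$ consists of pairs $x=(\eta,p)$, where $p\in\Z$ and $\eta:\Z\to A$ is finitely supported. The product is $(\eta,p)(\eta',p')=(\eta+\eta'(\cdot-p),p+p')$. We regard $p$ as the position of a lamplighter, and $\eta(i)$ as a lamp on \emph{edge $i$}, which joins $i$ to $i+1$. A lamp is \emph{lit} if it is non-zero. Set
$$s_\tau:=(\tau\delta_0,1),\qquad S_k:=\{s_\tau,s_\tau^{-1}:\tau\in T\}.$$
Thus a step to the right adds an element of $T$ to the lamp on the edge crossed, and a step to the left subtracts one. The reflection $(\eta,p)\mapsto(-\eta(-1-\cdot),-p)$ is an automorphism which exchanges $s_\tau$ and $s_\tau^{-1}$.

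Let $I(x)$ be the smallest interval containing $0$, $p$ and all lit edges. Define the \emph{cost} of edge $i$ in $x$ to be
$$c_i(x):=\begin{cases}
1,&\text{if it lies between $0$ and $p$, and }\mathrm{sign}(p)\eta(i)\in T,\\
3,&\text{if it lies between $0$ and $p$, and }\mathrm{sign}(p)\eta(i)\notin T,\\
2,&\text{if it is any other edge of }I(x),\\
0,&\text{if it lies outside }I(x).
\end{cases}$$

\begin{prop}
\label{prop:length}
The set $S_k$ generates $\Gamma_k$, and $\ell(x)=\sum_ic_i(x)$.
\end{prop}

\begin{proof}
A word representing $x$ traces a path from $0$ to $p$ that crosses every edge of $I(x)$. It crosses the edges between $0$ and $p$ an odd number of times, and all others an even number of times. An edge crossed exactly once is left with a lamp in $\mathrm{sign}(p)T$. So the word has length at least $\sum_ic_i(x)$.

Conversely, replace each edge $i$ by $c_i(x)$ parallel edges. The resulting connected multigraph on $I(x)$ has an Euler trail from $0$ to $p$. Since $T-T=A$, any lamp value can be produced by two crossings, and hence also by three. The trail can therefore be labelled so as to represent $x$.
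\end{proof}

Summing $\lambda^{-\mathrm{cost}}$ over the values of a single lamp in $I(x)$ gives, according to the parity of the cost,
\begin{equation}
\label{eq:Z}
\Zo:=\frac{k}{\lambda}+\frac{(k-1)^2}{\lambda^3},\qquad\Ze:=\frac{k^2-k+1}{\lambda^2}.
\end{equation}
The generating set is chosen for the sake of the identity
\begin{equation}
\label{eq:factor}
\lambda^3(\Zo-\Ze)=k(\lambda-1)(\lambda-\lambda_k).
\end{equation}
It shows that $\Ze>\Zo$ exactly when $1<\lambda<\lambda_k$. For these biases, the Gibbs weights favour a lamplighter who stays close to $0$.

\begin{prop}
\label{prop:growth}
The growth rate of $(\Gamma_k,S_k)$ is the unique $\lambda>0$ with $\Zo=1$. It lies in $(k,k+1)$.
\end{prop}

\begin{proof}
The function $\Zo$ is decreasing. It exceeds $1$ at $\lambda=k$ and is less than $1$ at $\lambda=k+1$. Moreover, $\Ze<1$ for $\lambda\geq k$. Proposition \ref{prop:length} gives
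$$\sum_{p\geq0}\Zo^p\leq\Tr(\e^{-t\D})\leq2\Big(\sum_{p\geq0}\Zo^p\Big)\Big(\sum_{j\geq0}\Ze^j\Big)^2.$$
So the heat trace is finite exactly when $\Zo<1$.
\end{proof}

\subsubsection{The modular group times a free group}
\label{sub:moddef}

Let $H:=\langle a,b\mid a^2=b^3=e\rangle\cong\mathrm{PSL}_2(\Z)$. Each $h\in H$ is uniquely an alternating product of syllables $a$ and $b^{\pm1}$. Let $\|h\|$ be the number of syllables. We use the seven generators
$$S_H:=\{a,\ b^{\pm1},\ ab^{\pm1},\ b^{\pm1}a\}=\{h:1\leq\|h\|\leq2\},$$
so that $\ell(h)=\lceil\|h\|/2\rceil$. Set $U(h):=\|h\|$ if $h$ begins with $a$, and $U(h):=-\|h\|$ otherwise. For $j\geq1$, each of the values $2j$, $-2j$ and $-(2j-1)$ is taken by $2^j$ elements, and the value $2j-1$ by $2^{j-1}$ elements. In particular, $H$ has growth rate $2$.

Suppose that $\|h\|\geq2$. If $h$ ends in $a$, the seven generators change $\|h\|$ by $-2,-1,-1,1,1,2,2$. If $h$ ends in $b^{\pm1}$, they change it by $-2,-1,0,1,1,2,2$. A change by $-1$ decreases $\ell$ exactly when $\|h\|$ is odd. Let $d^-(h)$ be the number of neighbours of $h$ closer to $e$. For $\lambda=2$ we obtain the following rates for changes of $|U|$:
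\begin{equation}
\label{eq:modtable}
\begin{array}{l|cccc|c}
&-2&-1&+1&+2&d^-\\ \hline
U\geq2\text{ even}&2&1&2&2&1\\
U\geq3\text{ odd}&2&4&2&2&3\\
U\leq-2\text{ even}&2&2&2&2&1\\
U\leq-3\text{ odd}&2&2&2&2&2
\end{array}
\end{equation}
The total jump rate at $h$ is $7+d^-(h)$.

We equip $H\times F_2$ with the union of $S_H$ and the four standard generators of $F_2$. Word length is then additive over the two factors, so the heat trace factorizes and $\gr=\max\{2,3\}=3$.

\section{KMS states constructed from slow random walks}
\label{sec:kms}

\subsection{KMS means and two obstructions}

\begin{defn}
\label{def:kms}
For $t\in\R$ and $g\in\Gamma$, define an operator on $\ell^\infty(\Gamma)$ by
$$(\Lt_gf)(x):=\e^{-t(\ell(xg)-\ell(x))}f(xg).$$
A \emph{KMS mean} at $t$ is a state $\phi$ on $\ell^\infty(\Gamma)$ with $\phi\circ\Lt_g=\phi$ for all $g\in\Gamma$. The \emph{KMS spectrum} $\Sigma(\Gamma,S)$ is the set of $t$ at which a KMS mean exists.
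\end{defn}

Since $\Lt_g\Lt_h=\Lt_{gh}$, it suffices to check the condition for $g\in S$. We write $\phi(E):=\phi(1_E)$ for $E\subseteq\Gamma$.

\begin{rmk}
Let $\Gamma$ act by the right translations $R_g$. The KMS identity for the pair $fR_g^{-1}$, $R_g$ reads $\phi(f)=\phi(\Lt_gf)$. So KMS states on $\ell^\infty(\Gamma)\rtimes_r\Gamma$ restrict to KMS means, and KMS means extend to KMS states through the conditional expectation onto $\ell^\infty(\Gamma)$. We will only work with the means. They satisfy $\phi(\{x\})=\e^{-t\ell(x)}\phi(\{e\})$. For $t<\beta$ they therefore vanish on finite sets, and are measures on the Stone-\v{C}ech boundary.
\end{rmk}

The set $\Sigma(\Gamma,S)$ is closed, because the state space is weak* compact and $\Lt_gf$ depends norm continuously on $t$. For $t>\beta$ the Gibbs state $f\mapsto\Tr(f\e^{-t\D})/\Tr(\e^{-t\D})$ is a KMS mean. Hence $[\beta,\infty)\subseteq\Sigma(\Gamma,S)$. The next lemma gives two ways of excluding other values.

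\begin{lemma}
\label{lem:obstruct}
Let $\phi$ be a KMS mean at $t$.
\begin{enumerate}
\item For all $E\subseteq\Gamma$ and $g\in\Gamma$ we have $\phi(Eg)\geq\e^{-|t|\ell(g)}\phi(E)$.
\item Let $K$ be a stochastic matrix on $\Gamma$ such that $\ell(x^{-1}y)$ is bounded on the set where $K(x,y)\neq0$. Then
$$\sup_y\sum_x\e^{-t(\ell(x)-\ell(y))}K(x,y)\geq1.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $\Lt_g1_{Eg}\geq\e^{-|t|\ell(g)}1_E$. For the second, put $f_g(x):=K(x,xg^{-1})$. Only finitely many $f_g$ are non-zero, and their sum is $1$. Hence $\phi(\sum_g\Lt_gf_g)=1$. The value of $\sum_g\Lt_gf_g$ at $y$ is the sum in the statement.
\end{proof}

\subsection{Localized Gibbs states}

For $\xi:\Gamma\to\R$ with $0<\Tr(\xi^2\e^{-t\D})<\infty$, we define the state
\begin{equation}
\label{eq:gibbs}
\phi_\xi(f):=\frac{\Tr(\xi f\xi\,\e^{-t\D})}{\Tr(\xi^2\e^{-t\D})},\qquad f\in\ell^\infty(\Gamma).
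\end{equation}
For finitely supported $\xi$ this makes sense at every temperature.

\begin{lemma}
\label{lem:limit}
If $\mathcal{E}(\xi_n)/\Tr(\xi_n^2\e^{-t\D})\to0$, then every weak* accumulation point of $(\phi_{\xi_n})$ is a KMS mean at $t$.
\end{lemma}

\begin{proof}
Normalize $\xi$ so that $\Tr(\xi^2\e^{-t\D})=1$, and let $s\in S$. The substitution $y=xs$ gives
$$\phi_\xi(\Lt_sf)-\phi_\xi(f)=\sum_yf(y)\big(\xi(ys^{-1})^2-\xi(y)^2\big)\e^{-t\ell(y)}.$$
Factor the difference of squares and apply the Cauchy-Schwarz inequality. Since $\sum_y\xi(ys^{-1})^2\e^{-t\ell(y)}\leq\e^{|t|}$ and $q(y,ys^{-1})\geq\min\{1,\lambda\}$, we get
$$|\phi_\xi(\Lt_sf)-\phi_\xi(f)|\leq\|f\|_\infty\,(1+\e^{|t|/2})\Big(\frac{2\mathcal{E}(\xi)}{\min\{1,\lambda\}}\Big)^{1/2}.$$
The right hand side tends to $0$ along the sequence.
\end{proof}

\begin{thm}
\label{thm:criterion}
If $t=\log\lambda\notin\Sigma(\Gamma,S)$, then $\rho<1$ and, almost surely,
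$$\liminf_{n\to\infty}\frac{\ell(X_n)}{n}\geq\frac{2\log(1/\rho)}{\beta-t}>0.$$
\end{thm}

\begin{proof}
If $\rho=1$, then \eqref{eq:rayleigh} provides a sequence to which Lemma \ref{lem:limit} applies, and so $t\in\Sigma(\Gamma,S)$. Thus $\rho<1$. Since $t<\beta$, we have $\pi(B_r)\leq\e^{(\beta-t+o(1))r}$. Therefore
$$\Prob(X_n\in B_r)=\frac{\langle\delta_e,P^n1_{B_r}\rangle_\pi}{\pi(e)}\leq\rho^n\Big(\frac{\pi(B_r)}{\pi(e)}\Big)^{1/2}\leq\rho^n\e^{(\beta-t+o(1))r/2}.$$
For $r=cn$ with $0<c<2\log(1/\rho)/(\beta-t)$, this is summable in $n$. The Borel-Cantelli lemma finishes the proof.
\end{proof}

\section{The KMS spectrum in examples}
\label{sec:examples}

We now go through the three families of Section \ref{sec:prelim} in the same order.

\subsection{Acylindrically hyperbolic groups}

\begin{thm}
\label{thm:acyl}
If $\Gamma$ is acylindrically hyperbolic and $t\in\Sigma(\Gamma,S)$, then $|t|\geq\beta$.
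\end{thm}

\begin{proof}
Let $\phi$ be a KMS mean at $t$ and put $\mu(E):=\phi(E^{-1})$. This is a finitely additive probability measure on $\Gamma$. By Lemma \ref{lem:obstruct},
\begin{equation}
\label{eq:translate}
\mu(gE)\geq\e^{-|t|\ell(g)}\mu(E).
\end{equation}
We will find a set of large measure with many nearly disjoint translates.

Fix an action as in Subsection \ref{sub:acyldef} and a base point $o$. Choose loxodromic elements $f_1,f_2,f_3$ with six distinct fixed points on the boundary, and put $h_i:=f_i^N$. For $i\neq j$, the products $(h_io\cdot h_jo)_o$ and $(h_i^{-1}o\cdot h_j^{-1}o)_o$ are bounded independently of $N$. By \eqref{eq:hyp} there is therefore a constant $C$, independent of $N$, such that each element of $\Gamma$ lies in at least two of the sets
$$E_i:=\{x:(xo\cdot h_i^{-1}o)_o\leq C\},$$
and in at least two of the sets
$$G_i:=\{g:(g^{-1}o\cdot h_io)_o\leq C\}.$$
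Let $R$ and $M$ be the acylindricity constants for $\epsilon:=1+4C+4\delta$. Fix $N$ so large that $d(o,h_io)>\max\{R,2C+\delta\}$ for each $i$. Put $\kappa:=\max_{s\in S}d(o,so)$.

We claim that for each $i$, every $z\in\Gamma$ lies in at most $M(\kappa n+1)$ of the sets $gh_iE_i$ with $g\in G_i\cap B_n$. Write $h=h_i$, and suppose that $z\in ghE_i$ with $g\in G_i$. Then
$$(o\cdot gho)_{go}\leq C\qquad\text{and}\qquad(go\cdot zo)_{gho}\leq C.$$
It follows that $(zo\cdot gho)_{go}$ and $(o\cdot go)_{gho}$ are at least $d(o,ho)-C>C+\delta$. Now \eqref{eq:hyp} shows that both $y=go$ and $y=gho$ satisfy $(o\cdot zo)_y\leq C+\delta$. Equivalently,
$$(y\cdot zo)_o\geq d(o,y)-C-\delta.$$
By \eqref{eq:hyp} once more, any two points $y,y'$ with this last property satisfy
\begin{equation}
\label{eq:close}
d(y,y')\leq|d(o,y)-d(o,y')|+2C+4\delta.
\end{equation}
We also have $0\leq d(o,go)+d(o,ho)-d(o,gho)\leq2C$. Let $g'\in G_i$ be another element with $z\in g'hE_i$, and assume that $|d(o,go)-d(o,g'o)|\leq1$. Then \eqref{eq:close} gives $d(go,g'o)\leq\epsilon$ and $d(gho,g'ho)\leq\epsilon$. So $g^{-1}g'$ moves both $o$ and $ho$ by at most $\epsilon$, which leaves at most $M$ choices for $g'$. Since $d(o,go)\leq\kappa n$ on $B_n$, the claim follows.

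The complements of the $E_i$ are disjoint, so $\mu(E_i)\geq1/2$ for at least two indices. The two corresponding sets $G_i$ cover $\Gamma$. For each $n$ there is thus an index $i$ with $\mu(E_i)\geq1/2$ and $|G_i\cap B_n|\geq|B_n|/2$. The claim and \eqref{eq:translate} give
$$\tfrac14|B_n|\,\e^{-|t|(n+\ell(h_i))}\leq\sum_{g\in G_i\cap B_n}\mu(gh_iE_i)\leq M(\kappa n+1).$$
Taking $n$-th roots, we obtain $\beta\leq|t|$.
\end{proof}

Together with Theorem \ref{thm:criterion}, this proves Theorem \ref{main:acyl}.

\subsection{Lamplighter groups generated by difference sets}

\begin{thm}
\label{thm:lampkms}
We have $\Sigma(\Gamma_k,S_k)=[0,\log\lambda_k]\cup[\beta,\infty)$. In particular, $\RW_\lambda$ escapes linearly if $0<\lambda<1$ or $\lambda_k<\lambda<\gr$.
\end{thm}

\begin{proof}
Suppose first that $1<\lambda<\lambda_k$. Then $\Ze>\Zo>1$ by \eqref{eq:factor} and Proposition \ref{prop:growth}. Let $\xi_n$ be the indicator function of the finite set $\{x:I(x)\subseteq[-n,n]\}$. Counting only elements with $p=0$, we see that
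$$\Tr(\xi_n^2\e^{-t\D})\geq\Ze^{2n}.$$
An element of this set has a neighbour outside it only if $|p|=n$. The total weight of such elements is at most $2\Zo^n\sum_{j=0}^n\Ze^j$. Hence $\mathcal{E}(\xi_n)=O(n\Zo^n\Ze^n)$, and Lemma \ref{lem:limit} produces a KMS mean. Since the KMS spectrum is closed, it contains $[0,\log\lambda_k]$.

Suppose next that $0<\lambda<1$ or $\lambda_k<\lambda<\gr$. Then $\Zo>\max\{1,\Ze\}$, so we can choose $r$ with
$$\sum_{j=0}^r\Ze^j<\Zo^r.$$
Define a stochastic matrix $K$ as follows. From $x=(\eta,p)$, move the lamplighter $r$ steps to the right if $p\geq0$, and $r$ steps to the left if $p<0$. Then replace the lamps on the $r$ edges just crossed, choosing the resulting element $y$ with probability $\lambda^{-c(y)}/\Zo^r$. Here $c(\cdot)$ denotes the total cost of these $r$ edges.

Fix $y$. If there are any $x$ with $K(x,y)\neq0$, they all have the same position, and their lamps agree with those of $y$ away from the $r$ edges. Every other edge has the same cost in $x$ as in $y$. Thus $\ell(x)-\ell(y)=c(x)-c(y)$, and
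$$\sum_x\lambda^{-(\ell(x)-\ell(y))}K(x,y)=\Zo^{-r}\sum_{x:\,K(x,y)\neq0}\lambda^{-c(x)}\leq\Zo^{-r}\sum_{j=0}^r\Ze^j<1.$$
In the middle inequality, $j$ counts how many of the $r$ edges lie in $I(x)$. These are the first $j$ of them, and each costs $2$. The bound is uniform in $y$, so $t\notin\Sigma(\Gamma_k,S_k)$ by Lemma \ref{lem:obstruct}. The last assertion follows from Theorem \ref{thm:criterion}.
\end{proof}

\subsection{The modular group}
\label{sub:modkms}

For $H$ the relevant feature is that the KMS mean at the critical temperature is not unique. The following computation explains the constants in Theorem \ref{main:nospeed}, although the proof of that theorem will not depend on it.

The two branches $H_\pm:=\{h:\pm U(h)>0\}$ have finitely many boundary edges. The heat trace of each branch diverges as $t\searrow\log2$. By the estimate in the proof of Lemma \ref{lem:limit}, the Gibbs states localized to $H_\pm$ accumulate at KMS means $\phi_\pm$ at $\log2$. This is the construction of \cite[Theorem 1]{GRU} for the two operators $\pm\mathrm{sign}(U)\ell$. The counts in Subsection \ref{sub:moddef} and the table \eqref{eq:modtable} give
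$$\phi_+(d^-)=\frac{2\cdot1+1\cdot3}{3}=\frac53,\qquad\phi_-(d^-)=\frac{1+2}{2}=\frac32.$$
The two equilibria thus have different mean jump rates.

\section{Homesick walks in the presence of KMS states}
\label{sec:walks}

The existence of a KMS mean only removes an obstruction to slow escape. It remains to show that the walks actually reach the equilibria found in Section \ref{sec:examples}.

\subsection{Logarithmic escape}

\begin{thm}
\label{thm:log}
On the Cayley graph of $(\Gamma_k,S_k)$, and for $1<\lambda<\lambda_k$, we have $\ell(X_n)=O(\log n)$ almost surely.
\end{thm}

Fix such a $\lambda$ and put $\theta:=\Ze/\Zo>1$. We work with the continuous time chain $Y$. Give each edge $i\geq0$ one of four \emph{types}:
$$\begin{array}{ll}
0:\ p\leq i\text{ and }\eta(i)=0,\qquad&1:\ p>i\text{ and }\eta(i)\in T,\\
2:\ p\leq i\text{ and }\eta(i)\neq0,&3:\ p>i\text{ and }\eta(i)\notin T.
\end{array}$$
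Call edge $i$ \emph{covered} if some edge $j>i$ is lit, and \emph{exposed} otherwise. An edge of type $1$, $2$ or $3$ has cost equal to its type. An edge of type $0$ has cost $2$ if it is covered, and cost $0$ if it is exposed.

Crossing edge $i$ changes the cost of no other edge. If $\eta(i)\neq0$, then exactly one $\tau\in T$ has $\eta(i)+\tau\in T$, by the difference set property. So while the lamplighter stands at an endpoint of edge $i$, she crosses it and changes its type at the following rates:
\begin{equation}
\label{eq:lamptable}
\begin{array}{l|cccccc}
&0\to1&1\to0&1\to2&2\to1&2\to3&3\to2\\ \hline
\text{covered}&k\lambda&1&k-1&\lambda&k-1&k\lambda\\
\text{exposed}&k&\lambda&k-1&\lambda&k-1&k\lambda
\end{array}
\end{equation}
In particular, these rates do not depend on the lamps to the left of edge $i$.

Consider the four-state Markov chain with the covered rates, started in state $1$. For $w\geq0$, let $\Xi(w)$ be the time it spends in $\{0,2\}$ before its time in $\{1,3\}$ reaches $w$.

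\begin{lemma}
\label{lem:contract}
Let $\zeta$ be an exponential variable of rate $k$, independent of $\Xi$. There are $R>0$ and $\kappa\in(0,1)$ such that the function $V(w):=\min\{1,R/w\}$, with $V(0):=1$, satisfies
$$\Ex\,V(\zeta+\Xi(w))\leq\kappa V(w)\qquad\text{for all }w\geq0.$$
\end{lemma}

\begin{proof}
The four-state chain is reversible for the Gibbs weights
$$\lambda^{-2},\qquad k\lambda^{-1},\qquad k(k-1)\lambda^{-2},\qquad(k-1)^2\lambda^{-3}$$
of the states $0,1,2,3$. The even states have total weight $\Ze$, and the odd states have total weight $\Zo$. As the chain is finite and irreducible, the time it spends in $\{1,3\}$ up to time $u$ has mean $u/(1+\theta)+O(1)$ and variance $O(u)$.

Fix $\theta'\in(1,\theta)$. If $\Xi(w)<\theta'w$, then the chain spends time at least $w$ in $\{1,3\}$ up to time $(1+\theta')w$. Chebyshev's inequality gives a constant $C$ with
$$\Prob(\Xi(w)<\theta'w)\leq C/w\qquad\text{for all }w>0.$$
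Choose $R$ with $1/\theta'+C/R<1$. For $w\geq R$ we have
$$\Ex\,V(\zeta+\Xi(w))\leq\frac{R}{\theta'w}+\frac Cw=\Big(\frac1{\theta'}+\frac CR\Big)V(w).$$
For $w<R$ we have $\Ex\,V(\zeta+\Xi(w))\leq\Ex\,V(\zeta)<1=V(w)$. Let $\kappa$ be the larger of $1/\theta'+C/R$ and $\Ex\,V(\zeta)$.
\end{proof}

\begin{lemma}
\label{lem:hitting}
Let $\sigma_M\in(0,\infty]$ be the first time at which the lamplighter of $Y$ is at $M\geq1$. Then $\Prob(\sigma_M\leq u)\leq\kappa^Mu/R$ for all $u\geq R$.
\end{lemma}

\begin{proof}
For $0\leq i\leq M$, define a Markov chain $Y^i$ whose state consists of a position in $[i,M]$ and the types of the edges $i,\dots,M-1$. It starts at position $i$ with all types equal to $0$. It moves with the rates \eqref{eq:lamptable}, all edges $j\geq M$ being unlit, and it stops on reaching $M$. This is well defined, because the edges to the right of the lamplighter have even type, and such an edge is lit exactly when it has type $2$. The state space is finite, so $Y^i$ stops almost surely. Let $\Lambda_i$ be the total time that $Y^i$ spends at position $i$. Thus $\Lambda_M=0$.

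The rates at an edge do not depend on what lies to its left. We can therefore construct $Y^i$ from $Y^{i+1}$ by inserting visits to position $i$, during which $Y^{i+1}$ is frozen. First comes a visit of duration $\zeta$, exponential of rate $k$, after which edge $i$ has type $1$. Further visits begin, at the rates in \eqref{eq:lamptable}, while $Y^{i+1}$ is at position $i+1$. The clock driving them runs for a total time $\Lambda_{i+1}$.

There are two kinds of further visits. Those during which edge $i$ has type $2$ determine how its type alternates between $1$ and $3$. Their rates do not depend on $Y^{i+1}$. Those during which it has type $0$ begin and end at type $1$, so they do not affect this alternation. When the edge is exposed, these visits begin at rate $\lambda>1$ instead of $1$, and end at rate $k$ instead of $k\lambda$. They are then both more frequent and longer than when it is covered.

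Discarding the additional visits and shortening the remaining ones turns the evolution of edge $i$ into that of the covered four-state chain, independently of $Y^{i+1}$. We obtain a coupling in which
$$\Lambda_i\geq\zeta+\Xi(\Lambda_{i+1}),$$
with $\zeta$, $\Xi$ and $\Lambda_{i+1}$ independent. Since $V$ is non-increasing, Lemma \ref{lem:contract} gives $\Ex\,V(\Lambda_i)\leq\kappa\,\Ex\,V(\Lambda_{i+1})$. Hence $\Ex\,V(\Lambda_0)\leq\kappa^M$.

In the same way, the position and types of $Y$ up to time $\sigma_M$ can be constructed from $Y^0$ by inserting excursions to negative positions, one of which may last forever. In this coupling $\sigma_M\geq\Lambda_0$. By Markov's inequality,
$$\Prob(\sigma_M\leq u)\leq\Prob\big(V(\Lambda_0)\geq R/u\big)\leq\kappa^Mu/R.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
By reflection symmetry, Lemma \ref{lem:hitting} also holds for the hitting time of $-M$. Take $u=\kappa^{-M/2}$ and apply the Borel-Cantelli lemma. Almost surely, for all large $M$, the lamplighter stays in $(-M,M)$ up to time $\kappa^{-M/2}$. During this time $I(Y_u)\subseteq[-M,M]$, so $\ell(Y_u)\leq6M$ by Proposition \ref{prop:length}. Thus $\ell(Y_u)=O(\log u)$.

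Since $q(x)\geq2k$, the second martingale in \eqref{eq:mart} shows that the $n$-th jump of $Y$ occurs at time $O(n)$. Hence $\ell(X_n)=O(\log n)$.
\end{proof}

As $\lambda_k<\gr$, these walks are transient by the theorem of Lyons quoted in the introduction. This completes the proof of Theorem \ref{main:lamp}.

\subsection{A walk without a speed}
\label{sub:nospeed}

Let $\lambda=2$, and consider the group $H\times F_2$ of Subsection \ref{sub:moddef}. Since word length is additive, the components $Y^H$ and $Y^F$ of $Y$ are independent homesick walks in continuous time. The second will provide the distance, and the first will make the number of steps fluctuate.

The process $U_u:=U(Y^H_u)$ is an irreducible Markov chain on $\Z$ with jumps of size at most $2$. Outside $\{-1,0,1\}$ its rates are given by \eqref{eq:modtable}. It is reversible for the image of the weights $2^{-\ell(h)}$, which gives every integer mass $1$ or $1/2$. Define
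$$f(n):=n\quad(n\leq0),\qquad f(2j):=3j,\qquad f(2j+1):=3j+1\quad(j\geq0).$$
The table \eqref{eq:modtable} shows that $f$ is harmonic at every $n$ with $|n|\geq2$. Since $|f(n)|\to\infty$ as $|n|\to\infty$, the chain is recurrent. It is null recurrent because the reversible measure is infinite.

Let $u_+$, $u_-$ and $u_0$ be the times that $U$ spends, up to time $u$, in $[2,\infty)$, $(-\infty,-2]$ and $\{-1,0,1\}$ respectively. By null recurrence, $u_0=o(u)$ almost surely.

\begin{lemma}
\label{lem:arcsine}
Almost surely, $\limsup_{u\to\infty}u_+/u=\limsup_{u\to\infty}u_-/u=1$.
\end{lemma}

\begin{proof}
We treat $u_+$, the argument for $u_-$ being the same. Let $N$ be large. By optional stopping for $f(U)$, an excursion from $0$ reaches $[N,\infty)$ before $(-\infty,-N]$ with probability at least $c_1/N$. It leaves $(-N,N)$ with probability at most $c_2/N$. Here $c_1,c_2>0$ do not depend on $N$. So $U$ first leaves $(-N,N)$ on the positive side with probability at least $c_1/c_2$.

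The expected exit time from $(-N,N)$ is $O(N^2)$ by the commute time identity, see \cite[Chapter 2]{LP}. Indeed, the total conductance of this interval is $O(N)$, and so is the resistance from $0$ to its complement.

Fix $\epsilon\in(0,1)$ and take $N:=\lfloor\delta\sqrt u\rfloor$. If $\delta>0$ is small enough, then for all large $u$ the chain reaches $[N,\infty)$ by time $\epsilon u$ with probability at least $c_1/(2c_2)$. From there, optional stopping shows that it reaches $[K\sqrt u,\infty)$ before $(-\infty,1]$ with probability at least some $c(\delta,K)>0$. If $K$ is large enough, Doob's inequality for the stopped martingale $f(U)$ shows that the chain then stays in $[2,\infty)$ for a further time $u$ with probability at least $1/2$. Altogether there is $c>0$ such that, for all large $u$,
$$\Prob\big(U_v\geq2\text{ for all }v\in[\epsilon u,u]\big)\geq c.$$
By the reverse Fatou lemma, the event $\{\limsup_uu_+/u\geq1-\epsilon\}$ has positive probability. It is invariant under time shifts, and $U$ is irreducible and recurrent, so it has probability $1$.
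\end{proof}

\begin{proof}[Proof of Theorem \ref{main:nospeed}]
Away from the identity, $\ell(Y^F)$ increases at rate $3$ and decreases at rate $2$. Hence $\ell(Y^F_u)=u+o(u)$ almost surely, and the jump rate of $Y^F$ is eventually $5$.

Since its last visit to $\{-1,0,1\}$, the process $f(U)$ has changed only by an increment of a martingale of the form \eqref{eq:mart}, up to a bounded error. So $U_u=o(u)$, and
\begin{equation}
\label{eq:dist}
\ell(Y_u)=u+o(u).
\end{equation}

We next count the jumps. Let $g:\Z\to\R$ equal $2/9$ at positive odd integers, $1/8$ at negative odd integers, and $0$ at even integers. From \eqref{eq:modtable} we find
$$d^-+\Delta(g\circ U)=\begin{cases}5/3&\text{where }U\geq2,\\ 3/2&\text{where }U\leq-2.\end{cases}$$
Since $g$ is bounded and $u_0=o(u)$, the first martingale in \eqref{eq:mart} gives
$$\int_0^ud^-(Y^H_v)\,\mathrm{d}v=\tfrac53u_++\tfrac32u_-+o(u).$$
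The total jump rate of $Y$ is eventually $5+7+d^-(Y^H)$. The second martingale in \eqref{eq:mart} therefore gives
$$J_u=12u+\tfrac53u_++\tfrac32u_-+o(u).$$
By Lemma \ref{lem:arcsine}, $\limsup_uJ_u/u=41/3$ and $\liminf_uJ_u/u=27/2$ almost surely. Finally, $X_{J_u}=Y_u$ and $J_u$ takes every value in $\{0,1,2,\dots\}$. With \eqref{eq:dist}, we conclude that
$$\liminf_{n\to\infty}\frac{\ell(X_n)}{n}=\frac3{41},\qquad\limsup_{n\to\infty}\frac{\ell(X_n)}{n}=\frac2{27}.\qedhere$$
\end{proof}

\end{document}
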